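\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{{\rm d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Nonlinear Kolmogorov equations with H\"older drift]{Comparison principle for fully nonlinear degenerate Kolmogorov equations with H\"older drift}
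\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the comparison principle for viscosity solutions of fully nonlinear equations in which the diffusion acts on one group of variables and reaches the others through a chain of H\"older continuous drifts. The nonlinearity need not be convex. The drift of the $i$-th component is required to have an exponent larger than $(2i-3)/(2j-1)$ in the $j$-th variable, and none of these thresholds can be lowered. For kinetic equations the critical exponent in position is $1/3$. The proof rests on a partial regularity estimate in the degenerate variables, obtained by blowing up an extremal increment along the flow of the drift.
\end{abstract}

\maketitle

\section{Introduction}
Fix $T>0$, an integer $n\ge2$ and dimensions $d_1\ge\dots\ge d_n\ge1$ with sum $d$. Writing $x=(x_1,\dots,x_n)$ with $x_i\in\R^{d_i}$, we study on $Q=(0,T)\times\R^d$ the equation
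\begin{equation}\label{eq}
\p_tu=F(t,x,u,D_1u,D_1^2u)+\sum_{i=2}^n b_i(t,x_{i-1},\dots,x_n)\cdot D_iu,
\end{equation}
where $D_i$ is the gradient in $x_i$. The function $F$ is uniformly elliptic in its last argument, and each $b_i$ depends on $x_{i-1}$ in a non-degenerate way. The main example, after reversing time, is the Isaacs equation of a zero-sum game for the system
\begin{equation}\label{sde}
\left\{\begin{array}{l}
\d X^1_t=b_1(t,X_t)\,\d t+\sigma(t,X_t)\,\d W_t,\\[2pt]
\d X^i_t=b_i(t,X^{i-1}_t,\dots,X^n_t)\,\d t,\qquad 2\le i\le n,
\end{array}\right.
\end{equation}
when two players control $b_1$ and $\sigma$. Here $W$ is a $d_1$-dimensional Brownian motion. For $n=2$, equation \eqref{eq} is kinetic, with velocity $x_1$ and position $x_2$.

Our question is how rough the coefficients may be before viscosity solutions of \eqref{eq} stop satisfying the comparison principle. The general theory, which goes back to Jensen \cite{Je} and is presented in \cite{CIL}, allows any degeneracy. In exchange it asks for Lipschitz diffusion coefficients and a one-sided Lipschitz drift, so it cannot detect a regularizing effect of the noise. For uniformly elliptic equations, Ishii and Lions \cite{IL} lowered the regularity of the leading coefficients to any H\"older exponent above $1/2$. Krylov \cite{Kr} went slightly below $1/2$, by an amount which depends on the ellipticity. Comparison principles are also known for several classes of subelliptic equations built on regular vector fields \cite{CW,BG,NM}.

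Much more is known for linear equations. When $n=2$, Chaudru de Raynal proved strong uniqueness for \eqref{sde} if the exponent of the drift in $x_2$ exceeds $2/3$ \cite{CdR1}, and identified $1/3$ as the threshold for weak uniqueness \cite{CdR2}. For longer chains, Chaudru de Raynal and Menozzi \cite{CM} found the thresholds $(2i-3)/(2j-1)$ for weak uniqueness, and the matching Schauder estimates are proved in \cite{CHM}. These works expand the solution around a Gaussian kernel, as in Delarue and Menozzi \cite{DM}, and need some continuity of the Jacobian matrices $D_{i-1}b_i$. Porretta and Redaelli \cite{PR} recently obtained gradient estimates for linear chains from the maximum principle alone, for Lipschitz drifts.

Gaussian expansions are not available for \eqref{eq}, since the equation is still nonlinear after its coefficients are frozen. We do not know of an earlier comparison principle for \eqref{eq} which allows a non-convex $F$ and merely H\"older drifts $b_i$. We prove here that comparison holds down to the thresholds of the linear theory, and that it fails below each of them. No continuity of $D_{i-1}b_i$ is needed, so the result also gives new cases of weak uniqueness for \eqref{sde}.

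\subsection{Organization of this paper}
The results are stated in Subsection \ref{s:main}, after the notations. Subsection \ref{s:strat} describes the method. Subsection \ref{s:pde} states the estimates from which the results are deduced in Subsections \ref{s:proof} and \ref{s:sharp}. Section \ref{s:heur} explains the exponent $1/3$ on a model equation. Section \ref{s:tools} gathers the tools, and Section \ref{s:reg} proves the main estimate.

\subsection{Notations}
We set $b=(0,b_2,\dots,b_n)$ and $x'=(x_2,\dots,x_n)$. For a symmetric matrix $M$, we write $\|M\|$ for its operator norm and $\lambda_-(M)\geq0$ for the negative part of its least eigenvalue. Given $\Lambda\ge1$, the Pucci operators on $d_1\times d_1$ matrices are
\[
\mM^+(M)=\max\{\Tr(aM):\ \Lambda^{-1}{\rm Id}\le a\le\Lambda\,{\rm Id}\},\qquad \mM^-(M)=-\mM^+(-M),
\]
and we put
\[
\mL\psi=\mM^+(D_1^2\psi)+\Lambda|D_1\psi|+b\cdot D\psi .
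\]
Differential inequalities are understood in the viscosity sense \cite{CIL}, with test functions of class $C^1$ in time and $C^2$ in space. Subsolutions are upper semicontinuous and satisfy \eqref{eq} with ``$\le$''. Supersolutions are lower semicontinuous and satisfy it with ``$\ge$''. The half-relaxed limits of \cite[Section 6]{CIL} are denoted by $\limsup^*$ and $\liminf_*$. The letter $C$ denotes constants whose value may vary.

\subsection{Main results}\label{s:main}
\textbf{Assumptions (H).} The functions $F$ and $b$ are continuous for $t\in[0,T]$, we have $|F(t,x,0,0,0)|\le\Lambda$, and the following conditions hold.
\begin{description}
\item[(H1) ellipticity] For all values of the arguments,
\[
F(t,x,r,p,M)-F(t,x,\tilde r,\tilde p,\tilde M)\le\mM^+(M-\tilde M)+\Lambda|p-\tilde p|+\Lambda(\tilde r-r)^+ .
\]
\item[(H2) regularity of $F$] There are exponents $\alpha_j\in(0,1]$ and a nondecreasing function $m$ with $m(0+)=0$ such that, for $|x-y|\le1$,
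\[
|F(t,x,r,p,M)-F(t,y,r,p,M)|\le\Lambda\,\omega(x-y)(|p|+\|M\|)+m(|x-y|)(1+|r|),
\]
where $\omega(z)=\sum_{j=1}^n|z_j|^{\alpha_j}$.
\item[(H3) regularity and non-degeneracy of $b$] For $2\le i\le n$, there are exponents $\beta_i^j\in(0,1]$ and a compact convex set $\mE_i$ of $d_i\times d_{i-1}$ matrices, all of rank $d_i$, such that, for $|x-y|\le1$,
\[
\min_{\Gamma\in\mE_i}\big|b_i(t,x)-b_i(t,y)-\Gamma(x_{i-1}-y_{i-1})\big|\le\Lambda\sum_{j=i}^n|x_j-y_j|^{\beta_i^j}.
\]
\item[(H4) thresholds] We have $\alpha_1>1/2$, and either
\begin{equation}\label{thr}
\alpha_j\ge\frac1{2j-1}\quad\text{and}\quad\beta_i^j>\frac{2i-3}{2j-1}\qquad\text{for }2\le i\le j\le n,
\end{equation}
or
\begin{equation}\label{thr2}
n=2,\qquad\alpha_2>\frac29,\qquad\beta_2^2>\max\Big\{\frac13,\ \frac23-\alpha_2\Big\}.
\end{equation}
\end{description}

\begin{remark}
Condition (H3) holds if $b_i$ is H\"older in $x_i,\dots,x_n$ with the stated exponents and Lipschitz in $x_{i-1}$, with $D_{i-1}b_i\in\mE_i$ almost everywhere. This convex form of the weak H\"ormander condition is taken from \cite{DM,CdR1}. The monotonicity in $r$ contained in (H1) is no restriction for an $F$ which is Lipschitz in $r$: replace $u$ by $e^{-\Lambda t}u$.
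\end{remark}

\begin{theorem}\label{main}
Assume \textbf{(H)}.
\begin{enumerate}[(i)]
\item Let $\Omega$ be either $Q$ or a bounded open subset of $Q$. Let $u$ and $-v$ be bounded and upper semicontinuous on $\overline\Omega\cap\{t<T\}$, with $u$ a subsolution and $v$ a supersolution of \eqref{eq} in $\Omega$. If $u\le v$ on $\p\Omega\cap\{t<T\}$, then $u\le v$ in $\Omega$.
\item For every bounded continuous $g$, equation \eqref{eq} has a unique bounded viscosity solution $u\in C([0,T)\times\R^d)$ with $u(0,\cdot)=g$.
\end{enumerate}
\end{theorem}

The thresholds on the drift in \eqref{thr} are optimal.

\begin{proposition}\label{sharp}
Let $2\le i\le j\le n$ and $0<\beta<(2i-3)/(2j-1)$. There is a linear equation satisfying (H1)--(H3), with $\beta_i^j=\beta$ and all other exponents equal to $1$, for which assertion (i) of Theorem \ref{main} fails with $\Omega=Q$.
\end{proposition}

\begin{corollary}\label{law}
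Let $b_1$ be bounded and measurable, and let $\sigma$ be a continuous $d_1\times d_1$ matrix field. If $F=\frac12\Tr(\sigma\sigma^*M)$ and $b_2,\dots,b_n$ satisfy \textbf{(H)}, then \eqref{sde} has a weak solution from every initial point, and this solution is unique in law.
\end{corollary}

Compared with \cite{CM}, Corollary \ref{law} removes the continuity of $D_{i-1}b_i$ but asks more of $\sigma$. We do not treat the case $\beta_i^j=(2i-3)/(2j-1)$, and we do not claim that the conditions on the $\alpha_j$ are optimal.

\subsection{Strategy of proof}\label{s:strat}
Doubling the variables produces error terms which are not small under \textbf{(H)}. They do become small if one of the two functions is regular enough in space, as observed in \cite{IL} for elliptic equations. We therefore construct one regular solution and place it between $u$ and $v$.

In $x_1$ we need an exponent close to $1$, which the method of \cite{IL} provides. To reach \eqref{thr} we also need an exponent close to $2/(2i-1)$ in $x_i$ for $i\ge2$. In the scaling of the equation, this is twice the regularity available in $x_1$, so these variables must be treated separately.

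We use a blow-up argument in the manner of Simon \cite{Si}, and centre it on an integral curve of the drift, as the coefficients are frozen in \cite{DM,CdR1}. The object that we rescale is an increment of the solution, chosen to nearly realize a H\"older seminorm. In the limit it satisfies an extremal inequality with a strong maximum principle, which forces two consecutive increments to be maximal together. Their sum is then too large. This last step is a variant of the classical proof of the Choquet--Deny theorem \cite{CD}.

\subsection{PDE results}\label{s:pde}
\textbf{The mollifying procedure.} Let $F^k$ and $b^k$ be the convolutions of $F$ and $b$, in $x$ only, with a smooth probability density supported in the ball of radius $1/k$. They converge locally uniformly to $F$ and $b$. They satisfy \textbf{(H)} with the same constants; for (H3) this follows from the convexity of $\mE_i$. Moreover, $b^k$ is Lipschitz in $x$, and $F^k$ also satisfies (H2) with $\omega(z)=m(|z|)=C_k|z|$.

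\textbf{The regularized equation.} This is \eqref{eq} with $F^k$ and $b^k$ in place of $F$ and $b$.

\begin{lemma}\label{approx}
For $g^k\in C_c^\infty(\R^d)$, the regularized equation has a bounded continuous solution $u^k$ with $u^k(0,\cdot)=g^k$, which is Lipschitz in $x$, uniformly in $t$. It lies below every bounded supersolution which is initially above $g^k$, and above every bounded subsolution which is initially below $g^k$. In particular, $|u^k|\le\|g^k\|_\infty+\Lambda T$.
\end{lemma}

Set $\kappa=\min_{j\ge2}(2j-1)\alpha_j$. We call $(\gamma,\theta)$ \emph{admissible} if $0<\gamma<1<\theta<\min\{2,1+\kappa\}$, and we then write
\[
s_1=\gamma,\qquad s_i=\frac{\theta}{2i-1}\quad(2\le i\le n).
\]
The next estimate is the core of the paper.

\begin{proposition}\label{reg}
Let $(\gamma,\theta)$ be admissible and assume $\sup_k\|g^k\|_\infty<\infty$. There is a constant $C$, independent of $k$, such that for all $t\in(0,T)$ and $x,y\in\R^d$,
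\[
|u^k(t,x)-u^k(t,y)|\le\frac{C}{t(T-t)}\sum_{i=1}^n|x_i-y_i|^{s_i}.
\]
\end{proposition}

We say that a function $v$ is \emph{$(\gamma,\theta)$-regular} in an open set if every point has a neighbourhood in which $|v(t,x)-v(t,y)|\le K\sum_i|x_i-y_i|^{s_i}$ for some constant $K$.

\begin{lemma}\label{weak}
There is an admissible pair $(\gamma,\theta)$, depending only on the exponents in \textbf{(H)}, such that assertion (i) of Theorem \ref{main} holds whenever $u$ or $v$ is $(\gamma,\theta)$-regular in $\Omega$.
\end{lemma}

\subsection{Proof of Theorem \ref{main}}\label{s:proof}
Here ``regular'' refers to the pair of Lemma \ref{weak}.

\textbf{The Cauchy problem.} Let $g$ be bounded and continuous. Take $g^k\in C_c^\infty$ converging locally uniformly to $g$, with $\|g^k\|_\infty\le\|g\|_\infty$. By stability, $\overline U=\limsup^*u^k$ is a subsolution of \eqref{eq} and $\underline U=\liminf_*u^k$ is a supersolution. Both are bounded, and both are regular by Proposition \ref{reg}.

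Given $y\in\R^d$ and $\eps>0$, choose a smooth $h$, constant outside a compact set, such that $h(y)\le g(y)+\eps$ and $h\ge g^k$ for large $k$. There is a constant $C$ such that $h+Ct$ is a supersolution of all the regularized equations. Hence $u^k\le h+Ct$ for large $k$, and so $\overline U(0,y)\le g(y)$. In the same way, $\underline U(0,\cdot)\ge g$. Lemma \ref{weak} now gives $\overline U\le\underline U$. Thus $U=\overline U=\underline U$ is a continuous regular solution with initial value $g$.

Let $u$ and $v$ be as in (i), with $\Omega=Q$. By Hahn's insertion theorem, there is a bounded continuous $g$ with $u(0,\cdot)\le g\le v(0,\cdot)$. Two applications of Lemma \ref{weak} give $u\le U\le v$. This proves (i) for $\Omega=Q$, and (ii) follows.

\textbf{Bounded domains.} Fix $\eta>0$. The function $\tilde u=u-\eta/(T-t)$ is a subsolution, and $\{\tilde u\ge v\}$ is a compact subset of $\Omega$. Let $O\Subset\Omega$ be an open set containing it. It suffices to show that $\tilde u\le v$ in $O$.

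Since $\tilde u<v$ on $\p O$, a partition of unity provides $\eps>0$, a compact neighbourhood $\Sigma\subset\Omega$ of $\p O$, and $\varphi\in C_c^\infty(Q)$ such that $\tilde u+\eps\le\varphi\le v-\eps$ on $\Sigma$. Take a smooth $\chi\ge0$, supported in $\Sigma$ and equal to $1$ near $\p O$. For $\lambda>0$ set
\[
F_\lambda(t,x,r,p,M)=F(t,x,r,p,M)+\lambda\chi(t,x)\big(\varphi(t,x)-r\big).
\]
This function satisfies \textbf{(H)} with the same exponents, and $\tilde u$ and $v$ remain a subsolution and a supersolution for it. Let $U$ be the regular solution on $Q$ associated with $F_\lambda$ and $g=0$. Comparison with $\pm(\|\varphi\|_\infty+\Lambda t)$ gives $|U|\le R:=\|\varphi\|_\infty+\Lambda T$ for all $\lambda$.

Choose a smooth $\zeta$ with values in $[0,1]$, vanishing on $\p O$, such that $\chi=1$ on $\{\zeta<1\}$. Put $\psi=\varphi+2R\zeta$, so that $U\le\psi$ where $\zeta=1$. If $U-\psi$ exceeds $\eps$ somewhere, it has a maximum at a point where $\chi=1$ and $U-\varphi>\eps$. At that point,
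\[
\lambda\eps\le F(t,x,U,D_1\psi,D_1^2\psi)+b\cdot D\psi-\p_t\psi,
\]
and the right-hand side is bounded independently of $\lambda$. For large $\lambda$ we thus have $U\le\varphi+\eps$ on $\p O$, and symmetrically $U\ge\varphi-\eps$. Hence $\tilde u\le U\le v$ on $\p O$. By Lemma \ref{weak} the same holds in $O$. \qed

\subsection{Proofs of Corollary \ref{law} and Proposition \ref{sharp}}\label{s:sharp}
Both use the fact that comparison implies uniqueness in law, see \cite{CK}. We recall the argument. Suppose that $b_1=0$, that $\sigma$ is bounded and continuous, and that $b$ is continuous with linear growth. Extend the coefficients to negative times by their values at $t=0$. Fix a time $T'$ and a bounded continuous $g$. Let $u(t,x)$ and $v(t,x)$ be the supremum and the infimum of $\E[g(X_{T'})]$ over the weak solutions of \eqref{sde} with $X_{T'-t}=x$.

The laws of these solutions form nonempty compact sets which depend upper semicontinuously on $(t,x)$, and they are stable under conditioning \cite{SV}. Therefore $u$ and $-v$ are upper semicontinuous, and a maximizer satisfies $u(t,x)\le\E[u(t-h,X_{T'-t+h})]$ for $0<h<t$. By It\^o's formula, $u$ is a subsolution of the linear equation \eqref{eq} with $F=\frac12\Tr(\sigma\sigma^*M)$ and coefficients evaluated at time $T'-t$. Likewise $v$ is a supersolution. Both equal $g$ at $t=0$, so comparison gives $u=v$. The one-dimensional marginals are then unique for every starting point, and so is the law \cite[Section 6.2]{SV}.

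Corollary \ref{law} follows from this and Theorem \ref{main}, since Girsanov's theorem reduces it to the case $b_1=0$.

For Proposition \ref{sharp} we use the Peano example of \cite{CdR2,CM}. Take all dimensions equal to $1$, $\sigma=1$, $b_1=0$, $b_l=x_{l-1}$ for $l\notin\{1,i\}$, and
\[
b_i=x_{i-1}+f(x_j),\qquad f(y)={\rm sgn}(y)\min\{|y|,1\}^\beta .
\]
Let $I$ denote integration in time from $0$, and let $\nu=j-i+1$. Solutions of \eqref{sde} starting from the origin correspond, through $Y=X^j$, to solutions of
\[
Y=I^\nu f(Y)+I^{j-1}W .
\]
Since $f$ is nondecreasing, the Picard iterates starting from $I^\nu1+I^{j-1}W$ decrease to an adapted solution $Y$.

Put $q=\nu/(1-\beta)$. The assumption on $\beta$ means that $q<j-1/2$. Choose $c>0$ so small that $I^\nu(c^\beta t^{q\beta})\ge2ct^q$. Almost surely, $|I^{j-1}W|\le ct^q\le1$ on some interval $[0,\tau]$ with $\tau>0$. By induction all the iterates are at least $ct^q$ there, so $Y>0$ on $(0,\tau]$. As $f$ is odd, $-Y$ solves the same equation with $-W$ in place of $W$. The two laws differ on every interval $[0,t]$, so comparison fails. \qed

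\section{The kinetic heuristic}\label{s:heur}
This section is informal and is not used in the proofs. Consider
\begin{equation}\label{model}
\p_tu=F(D_1^2u)+\big(x_1+f(x_2)\big)\cdot D_2u+h(t,x),
\end{equation}
where $f$ is $\beta$-H\"older and $h$ is bounded and uniformly continuous. Suppose that one solution is $s$-H\"older in $x_2$. If we double the variable $x_2$ at distance $\rho$, the gradient of the penalization has size $\rho^{s-1}$, and the drift creates an error $\rho^{\beta+s-1}$. Comparison should therefore hold when $s+\beta>1$.

The natural scales of $(t,x_1,x_2)$ are $(\ell^2,\ell,\ell^3)$. Over a time $\ell^2$ the source changes $u$ by $\ell^2$, which limits $s$ to $2/3$. The oscillation $\ell^{3\beta}$ of $f$ is negligible against the oscillation $\ell$ of $x_1$ when $\beta>1/3$. The same condition thus makes $f$ a perturbation and leaves room for $1-\beta<s<2/3$.

To see why such an $s$ is attained, drop $f$ and $h$. Translations in $x_2$ then preserve \eqref{model}, and the increment $w=u(t,x_1,x_2)-u(t,x_1,x_2-e)$ satisfies
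\[
\p_tw\le\mM^+(D_1^2w)+x_1\cdot D_2w .
\]
Suppose that $w$ reaches the value $K|e|^s$, where $K$ is the H\"older seminorm of $u$ in $x_2$. By the strong maximum principle, $w$ is constant in space at that time. The increment over $2e$ is then $2K|e|^s$. It is also at most $2^sK|e|^s$, so $K=0$. No bound on $D_1^2u$ enters this argument.

\section{Mathematical tools}\label{s:tools}
By (H3), the drifts $b$ and $b^k$ have linear growth, uniformly in $k$. Hence $\psi_0(x)=\log(1+|x|^2)$ satisfies $\mL\psi_0\le C_1$ for some $C_1>0$, and
\begin{equation}\label{barrier}
\psi_1=\psi_0+C_1t+\frac1{T-t}\qquad\text{satisfies}\qquad\p_t\psi_1>\mL\psi_1 .
\end{equation}

\subsection{Doubling of variables}
The following lemma is a version of the matrix estimates of \cite{IL}. It uses only (H1), the continuity of the coefficients, and the inequality in (H2), in which $\omega$ and $m$ may be arbitrary nonnegative functions.

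\begin{lemma}\label{double}
Let $u$ be a subsolution and $v$ a supersolution of \eqref{eq}. Suppose that
\[
u(t,x)-v(t,y)-\psi(t,x)-\phi(t,x-y)
\]
has a local maximum at $(t,x,y)$, where $\psi$ and $\phi$ are test functions near that point. Set $z=x-y$ and $A=D_1^2\phi(t,z)$. If $|z|\le1$ and $8\Lambda^2\omega(z)\le1$, then
\begin{align*}
\p_t\psi-\mL\psi+\p_t\phi+\frac2\Lambda\lambda_-(A)\le{}&\big(b(t,x)-b(t,y)\big)\cdot D\phi+8\Lambda^3\omega(z)^2\|A\|+\Lambda\omega(z)|D_1\phi|\\
&+m(|z|)\big(1+|v(t,y)|\big)+\Lambda\big(v(t,y)-u(t,x)\big)^+ .
\end{align*}
\end{lemma}

\begin{proof}
Let $\eps>0$ and $A_\eps=A+\eps\,{\rm Id}$. Apply the parabolic theorem of sums \cite[Theorem 8.3]{CIL} to $u-\psi$ and $-v$, and keep only the $x_1$-blocks of the resulting matrices. We obtain symmetric matrices $X,Y$ such that
\begin{equation}\label{matrix}
X\xi\cdot\xi-Y\eta\cdot\eta\le A_\eps(\xi-\eta)\cdot(\xi-\eta)\qquad\text{for all }\xi,\eta\in\R^{d_1},
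\end{equation}
and, after subtracting the two viscosity inequalities,
\begin{align*}
\p_t\psi+\p_t\phi\le{}&F(t,x,u,D_1\psi+D_1\phi,D_1^2\psi+X)-F(t,y,v,D_1\phi,Y)\\
&+b(t,x)\cdot D\psi+\big(b(t,x)-b(t,y)\big)\cdot D\phi .
\end{align*}
By (H1) and (H2), the lemma will follow, as $\eps\to0$, from
\begin{equation}\label{goal}
\mM^+(X-Y)+\Lambda\omega(z)\|Y\|\le8\Lambda^3\omega(z)^2\|A_\eps\|-\frac2\Lambda\lambda_-(A_\eps).
\end{equation}

Set $P=Y-X$. The choice $\xi=\eta$ in \eqref{matrix} gives $P\ge0$, so that $\mM^+(X-Y)\le-\|P\|/\Lambda$. The choice $\xi=-\eta$ gives $\|P\|\ge4\lambda_-(A_\eps)$. Finally, take $|\eta|=1$ and $\xi=(1\pm h)\eta$, with $h=8\Lambda^2\omega(z)\le1$. This gives
\[
\pm h(2\pm h)\,Y\eta\cdot\eta\le4\|P\|+h^2\|A_\eps\|.
\]
Hence $h\|Y\|\le4\|P\|+h^2\|A_\eps\|$, that is, $\Lambda\omega(z)\|Y\|\le\|P\|/(2\Lambda)+8\Lambda^3\omega(z)^2\|A_\eps\|$. These three bounds yield \eqref{goal}.
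\end{proof}

\subsection{Proof of Lemma \ref{approx}}
Let $u$ and $v$ be a bounded subsolution and a bounded supersolution of the regularized equation, with $u(0,x)-v(0,y)\le L|x-y|$. We claim that
\begin{equation}\label{lip}
u(t,x)-v(t,y)\le C|x-y|,
\end{equation}
where, in this subsection only, constants may depend on $k$. For small $\eps,\eta>0$, consider
\[
u(t,x)-v(t,y)-\eta\psi_1(t,x)-\phi(t,x-y),\qquad\phi(t,z)=e^{Bt}\Big(\frac{|z|^2}{\eps}+(1+L^2)\eps\Big).
\]
This function is negative at $t=0$. If it is positive somewhere, it has a maximum with $0<t<T$, $u(t,x)>v(t,y)$ and $|z|^2\le C\eps$. We apply Lemma \ref{double} with $\omega(z)=m(|z|)=C_k|z|$. Using \eqref{barrier}, we get
\[
B\phi\le Ce^{Bt}|z|^2/\eps+C|z|\le2C\phi,
\]
with $C$ independent of $B$, $\eps$ and $\eta$. This is false for large $B$. Letting $\eta\to0$, we obtain $u(t,x)-v(t,y)\le\phi(t,x-y)$ for all small $\eps$, and \eqref{lip} follows.

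For large $C$, the functions $g^k-Ct$ and $g^k+Ct$ are a subsolution and a supersolution. Perron's method \cite[Section 4]{CIL} gives a function $u^k$ between them whose upper envelope is a subsolution and whose lower envelope is a supersolution. By \eqref{lip}, these envelopes coincide and are Lipschitz in $x$. The comparison statements are \eqref{lip} with $x=y$. The bound on $u^k$ comes from the barriers $\pm(\|g^k\|_\infty+\Lambda t)$. \qed

\subsection{Proof of Lemma \ref{weak}}
\textbf{Choice of the exponents.} We look for an admissible pair and positive numbers $q_1,\dots,q_n$ such that
\begin{equation}\label{weights}
\begin{aligned}
\min\{q_{i-1},\beta_i^jq_j\}&>(1-s_i)q_i&&\text{for }2\le i\le j\le n,\\
2\alpha_jq_j&>(2-\gamma)q_1&&\text{for }1\le j\le n.
\end{aligned}
\end{equation}
As these inequalities are strict, it is enough to satisfy them at the limiting values $\gamma=1$ and $\theta=\min\{2,1+\kappa\}$.

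Under \eqref{thr} we have $\kappa\ge1$, so the limiting value of $1-s_i$ is $(2i-3)/(2i-1)$. Then $q_i=(2i-1)(1-\eps)^i$ works for small $\eps>0$. Under \eqref{thr2}, the limiting value of $1-s_2$ is $\max\{1/3,\,2/3-\alpha_2\}$. It is less than both $\beta_2^2$ and $2\alpha_2$. We take $q_2=1$, and $q_1$ strictly between this value and $2\alpha_2$.

\textbf{Comparison.} We may assume that $v$ is the regular function, since otherwise we replace $(u,v,F)$ by $(-v,-u,-F(t,x,-r,-p,-M))$. Suppose that $u>v$ somewhere. For small $\eta>0$, the function $u-v-\eta\psi_1$ has a positive maximum at some $P\in\Omega$. Set $\psi=\eta\psi_1+|(t,x)-P|^4$, so that the maximum of $u-v-\psi$ at $P$ is strict.

Choose a small neighbourhood of $P$ which is a product of closed balls, one for each of $t,x_1,\dots,x_n$. Let $K>0$ be a regularity constant of $v$ there. For $\ell\in(0,1)$, set
\[
\rho_i=\ell^{q_i},\qquad\phi(z)=K\sum_{i=1}^n\rho_i^{s_i-2}|z_i|^2,
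\]
and maximize $u(t,x)-v(t,y)-\psi(t,x)-\phi(x-y)$ over $(t,x)$ and $(t,y)$ in this neighbourhood. As $\ell\to0$, both points tend to $P$, and the values of $u$ and $v$ tend to $u(P)$ and $v(P)$, see \cite[Proposition 3.7]{CIL}.

Replacing $y_i$ by $x_i$ cannot increase the maximum. Hence $K\rho_i^{s_i-2}|z_i|^2\le K|z_i|^{s_i}$, which gives
\begin{equation}\label{local}
|z_i|\le\rho_i,\qquad|D_i\phi|\le2K\rho_i^{s_i-1}.
\end{equation}
Lemma \ref{double} and (H3) now bound $\p_t\psi-\mL\psi$ at $(t,x)$ by
\[
C\sum_{2\le i\le j\le n}\big(\rho_{i-1}+\rho_j^{\beta_i^j}\big)\rho_i^{s_i-1}+C\sum_{j=1}^n\big(\rho_j^{2\alpha_j}\rho_1^{\gamma-2}+\rho_j^{\alpha_j}\rho_1^{\gamma-1}\big)+o(1).
\]
By \eqref{weights} this tends to $0$. Thus $\p_t\psi\le\mL\psi$ at $P$, which contradicts \eqref{barrier}. \qed

\subsection{The frozen equation}
The blow-up of Section \ref{s:reg} leads to the inequality
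\begin{equation}\label{frozen}
\p_tw\le\mM^+(D_1^2w)+\sum_{i=2}^n\max_{\Gamma\in\mE_i}\Gamma x_{i-1}\cdot D_iw\qquad\text{in }\R\times\R^d .
\end{equation}
We prove a strong maximum principle for it by the method of exterior normals of Bony \cite{Bo}.

\begin{lemma}\label{smp}
Let $w\le1$ be a bounded subsolution of \eqref{frozen}. The set $Z=\{w=1\}$ is invariant under all translations in $x$.
\end{lemma}

\begin{proof}
We may assume that the closed set $Z$ is not empty. The subsolutions $(1+h(w-1))^+$ decrease to $\mathbf 1_Z$ as $h\to\infty$, so $\mathbf 1_Z$ is a subsolution. Consequently, a test function whose restriction to $Z$ has a minimum at $P\in Z$ satisfies \eqref{frozen} at $P$.

Call $\nu=(\nu_0,\nu_1,\dots,\nu_n)\in\R\times\R^d$ a \emph{normal} at $P=(t,x)\in Z$ if $P$ is a point of $Z$ closest to $P-\nu$. In that case $\psi=\frac12|\cdot-P+\nu|^2-\frac12|\nu|^2$ is minimal on $Z$ at $P$. Testing with $-e^{-h\psi}/h$ gives, for every $h>0$,
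\begin{equation}\label{normal}
\nu_0\le\Lambda d_1-\frac h\Lambda|\nu_1|^2+\sum_{i=2}^n\max_{\Gamma\in\mE_i}\Gamma x_{i-1}\cdot\nu_i .
\end{equation}
The function $\frac12\dist(\cdot,Z)^2$ is locally Lipschitz, and wherever it is differentiable its gradient is the opposite of a normal. So if $\nu_i=0$ for all normals, then $Z$ is invariant under translations in $x_i$.

Letting $h\to\infty$ in \eqref{normal} shows that $\nu_1=0$ for all normals. Suppose now that $i\ge2$ and that $Z$ is invariant in $x_{i-1}$. A normal at $P$ is then a normal at all the translates of $P$ in that variable, so \eqref{normal} holds for every value of $x_{i-1}$. If $\nu_i\ne0$, the compact convex set $\{\Gamma^*\nu_i:\Gamma\in\mE_i\}$ does not contain $0$. By separation, there is a vector $y$ with $\max_{\Gamma\in\mE_i}\Gamma y\cdot\nu_i<0$. Taking for $x_{i-1}$ a large multiple of $y$ contradicts \eqref{normal}. Hence $\nu_i=0$, and the lemma follows by induction.
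\end{proof}

We also need the weak Harnack inequality of Krylov and Safonov \cite{KS} for uniformly parabolic equations. Its viscosity version can be found in \cite{LW,IS}. Here $B_r$ is the ball of radius $r$ in $\R^{d_1}$.

\begin{lemma}\label{harnack}
There are $C,p>0$, depending only on $d_1$ and $\Lambda$, with the following property. Let $V\ge0$ be continuous, with $\p_tV-\mM^-(D^2V)\ge-\eps$ in $(-5,2)\times B_2$. If $\inf_{(-1,1)\times B_1}V\le\eps$, then $\int_{(-4,-2)\times B_1}V^p\le C\eps^p$.
\end{lemma}

\section{Proof of Proposition \ref{reg}}\label{s:reg}

\subsection{From intermediate estimates to Proposition \ref{reg}}
Since the $u^k$ are uniformly bounded, we are free to increase $\gamma$. We fix $\mu>\theta$ and $\gamma<1$ such that
\begin{equation}\label{mu}
\mu\gamma>\theta,\qquad2-\mu(1-\gamma)>\theta,\qquad2+2\min\{\mu\alpha_1,\kappa\}-\mu(2-\gamma)>\theta .
\end{equation}
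This is possible. Indeed, the last two inequalities hold at $(\mu,\gamma)=(\theta,1)$, because $\alpha_1>1/2$ and $\theta<\min\{2,1+\kappa\}$. We take $\mu$ close to $\theta$, and then $\gamma$ close to $1$.

From now on, constants do not depend on $k$, and we often omit this index. In particular, $b$ stands for $b^k$. Let $\tau(t)=t(T-t)$ and $U=\tau u^k$. Then $|U|\le C\tau$, and $U$ solves \eqref{eq} in $Q$ with the nonlinearity
\[
(t,x,p,M)\longmapsto\tau F^k\big(t,x,u^k(t,x),p/\tau,M/\tau\big)+\tau'u^k(t,x).
\]
This function is continuous for $0<t<T$. It satisfies (H1), and it satisfies the inequality in (H2) with $\omega(z)=\sum_j|z_j|^{\alpha_j}$ and a constant in place of $m$. Thus Lemma \ref{double} applies with $u=v=U$, and its last two terms are bounded by a constant.

Define
\[
K_i=1+\sup\frac{|U(t,x)-U(t,y)|}{|x_i-y_i|^{s_i}},\qquad K=\max_{i\ge2}K_i,
\]
where the supremum runs over $t\in(0,T)$ and the pairs $x\neq y$ which differ only in their $i$-th component. These numbers are finite by Lemma \ref{approx}. We must bound them uniformly in $k$.

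\begin{lemma}\label{first}
We have $K_1\le CK$.
\end{lemma}

It remains to bound $K$. Suppose that $K\to\infty$ along a subsequence. We may assume that $K_i/K$ converges for each $i\ge2$. Let $j\ge2$ be the largest index for which the limit is positive. Together with Lemma \ref{first}, this gives
\begin{equation}\label{order}
K_j\to\infty,\qquad K_i\le CK_j\ \text{ for all }i,\qquad K_i=o(K_j)\ \text{ for }i>j .
\end{equation}
Choose a point $(t^k,x^k)$ and a nonzero vector $e$, with $e_i=0$ for $i\ne j$, such that
\[
U(t^k,x^k)-U(t^k,x^k-e)=(1-o(1))K_j|e|^{s_j}.
\]
Define $\ell$ by $|e|=\ell^{2j-1}$, so that $|e|^{s_j}=\ell^\theta$. Since $K_j\ell^\theta\le C\tau(t^k)$ and $\theta<2$, we have
\begin{equation}\label{inside}
\ell\to0,\qquad\tau(t^k)/\ell^2\to\infty .
\end{equation}

Let $\xi$ solve $\dot\xi=-b(t,\xi)$ with $\xi(t^k)=x^k$. Set $\mathbb T_\ell x=(\ell x_1,\ell^3x_2,\dots,\ell^{2n-1}x_n)$ and
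\[
\Pi_k(t,x)=\big(t^k+\ell^2t,\ \xi(t^k+\ell^2t)+\mathbb T_\ell x\big).
\]
With $\Delta U(t,x)=U(t,x)-U(t,x-e)$, the rescaled increment is
\[
w_k=\frac{\Delta U\circ\Pi_k}{K_j\ell^\theta}.
\]
By \eqref{inside}, its domain contains any given compact subset of $\R\times\R^d$ when $k$ is large. We have $|w_k|\le1$ and $w_k(0,0)\to1$. By \eqref{order},
\begin{equation}\label{equi}
|w_k(t,x_1,x')-w_k(t,x_1,y')|\le C\sum_{i\ge2}|x_i-y_i|^{s_i}.
\end{equation}
The next two lemmas describe the behaviour of $w_k$.

\begin{lemma}\label{lin}
There are numbers $\eps_k\to0$ and continuous functions $W_k$ such that $w_k\le W_k\le w_k+\eps_k$ and
\begin{equation}\label{Wk}
\p_tW_k\le\mM^+(D_1^2W_k)+\Lambda\ell|D_1W_k|+\sum_{i\ge2}\tilde b_i^k\cdot D_iW_k+\eps_k,
\end{equation}
where $\dist(\tilde b_i^k(t,x),\mE_ix_{i-1})\to0$ locally uniformly.
\end{lemma}

\begin{lemma}\label{sat}
Let $y'\in\R^{d-d_1}$ and $\eta>0$. If $r>0$ is small enough, then for all large $k$ the inequality $w_k(t,x_1,y')\ge1-\eta$ holds on more than half of the cylinder $(-4r^2,-2r^2)\times B_r$, in the sense of Lebesgue measure.
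\end{lemma}

We can now conclude. Write $\mathbb T_\ell^{-1}e=(0,e_k')$. This is a unit vector, and we may assume that $e_k'\to e'$. Two consecutive increments add up to an increment over $2e$, so the definition of $K_j$ gives
\[
w_k(t,x_1,0)+w_k(t,x_1,-e_k')\le2^{s_j}\qquad\text{for all }(t,x_1).
\]
Apply Lemma \ref{sat} to $y'=0$ and to $y'=-e'$, with the same $r$. For large $k$, the two sets that it provides have a common point. With \eqref{equi}, this yields $2-2\eta\le2^{s_j}+o(1)$. Since $s_j<1$, this is false for small $\eta$. Hence $K$ is bounded, and Proposition \ref{reg} follows. \qed

\subsection{Intermediate estimates: proofs}

\subsubsection{Proof of Lemma \ref{first}}
Let $L=C_2K$, where $C_2$ is a large constant. Suppose that $U(t,x)-U(t,y)>L|x_1-y_1|^\gamma$ for some $t$ and some $x,y$ with $x'=y'$. For $z_1\ne0$ set
\[
\phi(z)=L|z_1|^\gamma+K\sum_{i\ge2}|z_1|^{\theta-2(2i-1)}|z_i|^2 .
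\]
For small $\eta\in(0,1)$, the function $U(t,x)-U(t,y)-\eta\psi_0(x)-\phi(x-y)$ has a positive supremum over $\{x_1\ne y_1\}$.

This supremum is attained. Indeed, along a maximizing sequence, $x$ and $\phi(x-y)$ are bounded, and $t$ stays away from $0$ and $T$. Moreover, $z_1=x_1-y_1$ stays away from $0$. Otherwise the bound on $\phi$ would force $z\to0$, and hence $U(t,x)-U(t,y)\to0$.

At a maximum point, let $r=|z_1|$. We have $Lr^\gamma\le C$, so $r$ is small when $C_2$ is large. For $i\ge2$, replacing $y_i$ by $x_i$ shows that $r^{(2i-1)(s_i-2)}|z_i|^2\le|z_i|^{s_i}$, that is, $|z_i|\le r^{2i-1}$. In particular, $|z|$ and $\omega(z)$ are small. By (H3) and (H4),
\[
|b_i(t,x)-b_i(t,y)|\le Cr^{2i-3},\qquad|D_i\phi|\le2Kr^{\theta-(2i-1)}\qquad(i\ge2),
\]
so the drift term in Lemma \ref{double} is at most $CKr^{\theta-2}\le CKr^{\gamma-2}$.

The Hessian of $|z_1|^\gamma$ has the eigenvalue $-\gamma(1-\gamma)r^{\gamma-2}$. Therefore $A=D_1^2\phi$ satisfies
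\[
\lambda_-(A)\ge\big(\gamma(1-\gamma)L-CK\big)r^{\gamma-2},\qquad\|A\|+|D_1\phi|\le CLr^{\gamma-2}.
\]
We insert these bounds in Lemma \ref{double} and multiply by $r^{2-\gamma}$. Since $K\ge1$, we obtain
\[
\gamma(1-\gamma)L\le CK+C\omega(z)L,
\]
with $C$ independent of $C_2$. This is impossible when $C_2$ is large. \qed

\subsubsection{Proof of Lemma \ref{lin}}
With the convention $K_{n+1}=0$, set
\[
\delta=\frac1{|\log\ell|}+\Big(\frac{K_{j+1}}{K_j}\Big)^{1/2},\qquad\rho_1=\ell^\mu,\qquad\rho_i=\delta\ell^{2i-1}\quad(i\ge2).
\]
By \eqref{order} and \eqref{inside}, $\delta\to0$. Define
\[
\phi(z)=\sum_{i=1}^nK_i\rho_i^{s_i-2}|z_i-e_i|^2,\qquad G(t,x)=\max_y\big\{U(t,x)-U(t,y)-\phi(x-y)\big\}.
\]
The function $G$ is continuous. As in \eqref{local}, if $y$ is a maximizer and $z=x-y$, then $|z_i-e_i|\le\rho_i$ and $|D_i\phi(z)|\le2K_i\rho_i^{s_i-1}$. It follows from \eqref{order} and $\mu\gamma>\theta$ that
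\begin{equation}\label{close}
0\le G-\Delta U\le\sum_{i=1}^nK_i\rho_i^{s_i}=o(K_j\ell^\theta).
\end{equation}

Suppose that $G-\psi$ has a local maximum at $(t,x)$, and let $y$ be a corresponding maximizer. We have $|z_1|\le\ell^\mu$ and $|z_i|\le2\ell^{2i-1}$ for $i\ge2$. By (H3) and (H4) there is $\eps_0>0$ such that
\[
\omega(z)\le C\ell^{\min\{\mu\alpha_1,\kappa\}},\qquad|b_i(t,x)-b_i(t,y)|\le C\big(|z_{i-1}|+\ell^{2i-3+\eps_0}\big).
\]
For large $k$, Lemma \ref{double} applies at $(t,x,y)$. Using $K_1\le CK_j$, it gives
\begin{align*}
\frac{\ell^{2-\theta}}{K_j}(\p_t\psi-\mL\psi)\le{}&C\ell^{2-\theta}\Big(1+\ell^{-\mu(1-\gamma)}+\ell^{2\min\{\mu\alpha_1,\kappa\}-\mu(2-\gamma)}\Big)\\
&+C\sum_{i\ge2}\frac{K_i}{K_j}\,\delta^{s_i-1}\Big(\frac{|z_{i-1}|}{\ell^{2i-3}}+\ell^{\eps_0}\Big).
\end{align*}
The first line tends to $0$ by \eqref{mu}. In the sum, the terms with $\ell^{\eps_0}$ tend to $0$ because $\delta\ge1/|\log\ell|$. The terms with $|z_{i-1}|$ are of three kinds.
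\begin{itemize}
\item If $i=2$, the term is at most $C\ell^{\mu-1}/\delta$, and $\mu>1$.
\item If $i\ge3$ and $i\ne j+1$, then $|z_{i-1}|\le\delta\ell^{2i-3}$, and the term is at most $C\delta^{s_i}$.
\item If $i=j+1$, the term is at most $CK_{j+1}/(\delta K_j)\le C\delta$.
\end{itemize}
Hence $\p_tG-\mL G\le o(K_j\ell^{\theta-2})$, uniformly in $Q$.

Set $W_k=G\circ\Pi_k/(K_j\ell^\theta)$. The bounds on $W_k-w_k$ follow from \eqref{close}. Since $\dot\xi=-b(t,\xi)$, the change of variables gives \eqref{Wk} with
\[
\tilde b_i^k(t,x)=\ell^{3-2i}\big[b_i(\Pi_k(t,x))-b_i(\Pi_k(t,0))\big].
\]
By (H3), the distance from this vector to $\mE_ix_{i-1}$ is $O(\ell^{\eps_0})$ on compact sets. \qed

\subsubsection{Proof of Lemma \ref{sat}}
For $r\in(0,1)$ we remove the degenerate variables by setting
\[
V_k(t,x_1)=\min_{x'}\Big\{1+\eps_k-W_k(t,x_1,x')+\frac{|x'-y'|^2}{r^2}\Big\}.
\]
This function is continuous and nonnegative. For large $k$, every minimizer satisfies $|x'-y'|\le2r$. By \eqref{equi},
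\begin{equation}\label{back}
w_k(t,x_1,y')\ge1-V_k(t,x_1)-Cr^{s_n}.
\end{equation}

We first show that
\begin{equation}\label{small}
\inf_{(-r^2,r^2)\times B_r}V_k\longrightarrow0 .
\end{equation}
Along any subsequence, $w=\limsup^*W_k$ is a bounded subsolution of \eqref{frozen}, by Lemma \ref{lin} and stability. It satisfies $w\le1=w(0,0)$. By Lemma \ref{smp}, $w=1$ at the point $t=0$, $x=(0,y')$. Thus, along a further subsequence, $W_k\to1$ at points converging to this one. This proves \eqref{small}.

Next, suppose that $V_k-\psi$ has a local minimum at $(t,x_1)\in(-5,2)\times B_2$, and let $x'$ be a minimizer there. Then $W_k+\psi-|x'-y'|^2/r^2$ has a local maximum at $(t,x_1,x')$. The gradient of the last term is at most $4/r$, and the drifts $\tilde b_i^k$ are locally bounded, uniformly in $k$. For large $k$, \eqref{Wk} therefore gives
\[
\p_tV_k\ge\mM^-(D^2V_k)-|DV_k|-C/r\qquad\text{in }(-5,2)\times B_2,
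\]
where $C$ does not depend on $r$. Set $V(t,x_1)=1-\exp(-V_k(r^2t,rx_1))$. For every vector $q$ we have $\mM^-(M-q\otimes q)\le\mM^-(M)-|q|^2/\Lambda$ and $|q|^2/\Lambda-|q|\ge-\Lambda/4$. Hence
\[
\p_tV-\mM^-(D^2V)\ge-Cr\qquad\text{in }(-5,2)\times B_2 .
\]
By \eqref{small} and Lemma \ref{harnack}, $\int_{(-4,-2)\times B_1}V^p\le Cr^p$ for large $k$. If $r$ is small enough, Chebyshev's inequality shows that $V_k\le\eta/2$ on more than half of $(-4r^2,-2r^2)\times B_r$. If also $Cr^{s_n}\le\eta/2$, the lemma follows from \eqref{back}. \qed

\end{document}
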